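\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DynFO}{\textsc{DynFO}}
\newcommand{\DynProp}{\textsc{DynProp}}
\newcommand{\DynQF}{\textsc{DynQF}}
\newcommand{\Reach}{\textsc{$s$-$t$-Reach}}
\newcommand{\ins}{\textsc{ins}}
\newcommand{\del}{\textsc{del}}
\newcommand{\ite}{\textsc{ite}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbf{D}}

\title{Quantifier-free dynamic Reachability:\\ ternary relations and unary functions do not suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeume and Schwentick proved that quantifier-free updates cannot maintain directed reachability if the auxiliary data consists of binary relations, or if it consists of unary functions.

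We prove that reachability cannot be maintained with ternary relations and unary functions together, even in the presence of built-in relations of arbitrary arity. Every such program fails within four edge modifications.

For modification sequences of bounded length, both arities are optimal. Any fixed number of modifications can be handled with relations of arity four, and also with binary functions.
\end{abstract}

\section{Introduction}

When a large graph changes by one edge, one would like to update the answer to a query without evaluating the query again. The framework of Patnaik and Immerman \cite{PI97} asks how much logic this takes. A dynamic program stores auxiliary data next to the graph and redefines it by fixed formulas whenever an edge is inserted or deleted. First-order formulas yield the class \DynFO. Datta, Kulkarni, Mukherjee, Schwentick and Zeume \cite{DKMSZ18} showed that directed reachability belongs to this class. It is much less clear which resources reachability actually needs.

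One way to study this is to forbid quantifiers, as proposed by Hesse \cite{Hesse03}. In the class \DynProp{} the auxiliary data consists of relations. In \DynQF{} it may also contain functions, so that a formula can follow pointers away from the modified nodes. This makes a real difference. On strings, \DynProp{} contains only the regular languages, while \DynQF{} contains all Dyck languages \cite{GMS12}.

Zeume and Schwentick \cite{ZS15} obtained one lower bound for reachability in each of the two settings. Their main theorem is that binary auxiliary relations do not suffice, even with built-in relations of arbitrary arity. They also showed that unary auxiliary functions and relations do not suffice. The first proof allows no functions. The second allows neither binary auxiliary relations nor built-in data. We know of no published bound, for single-edge modifications and unrestricted initialization, that covers ternary relations, or binary relations together with unary functions.

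\paragraph{Contributions}
Our main result is that reachability cannot be maintained by quantifier-free updates with \emph{ternary} auxiliary relations \emph{and} unary auxiliary functions (Theorem~\ref{thm:lower}). The program may also use unary built-in functions and built-in relations of arbitrary arity. This strengthens both of the above lower bounds. The proof needs only an acyclic graph, two insertions and two deletions.

It is natural to try to defeat higher arities by using more modifications. We show that no fixed number of modifications can do so. For every $\ell$, a program with relations of arity four and no functions handles all sequences of $\ell$ modifications, from every initial graph (Theorem~\ref{thm:four}). The number of its relations depends on $\ell$, but their arity does not. A standard algebraic argument gives the same for binary functions (Proposition~\ref{prop:binary}).

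Together, these results settle the case of bounded sequences for all arities (Corollary~\ref{cor:all}). For every $\ell\ge4$, relations of arity $r$ and functions of arity $f$ can maintain reachability through $\ell$ modifications if and only if
\[
 r\ge 4\quad\text{or}\quad f\ge 2 .
\]
The lower bound applies, of course, to unbounded sequences. The upper bounds do not, and we do not decide whether reachability is in \DynQF.

\paragraph{Related Work}
Dong and Su \cite{DS98} showed that first-order updates cannot maintain reachability with unary relations. For \DynProp, lower bounds at every arity are known for alternating reachability \cite{GMS12}, for a parity query \cite{VZ21}, and for reachability under a definable operation that deletes many edges at once \cite{SVZ18}. Zeume \cite{Zeume17} showed that the arity needed for $k$-clique grows with $k$, using a number of insertions that depends only on $k$. By Theorem~\ref{thm:four}, reachability has no lower bound of that kind beyond arity three.

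Our lower bound can be read as an argument about four players, each of whom misses one input. Chandra, Furst and Lipton \cite{CFL83} introduced this model and applied Ramsey theory to it. Lemma~\ref{lem:cube} follows the pattern of the cube lemma in Shelah's proof of the Hales--Jewett theorem \cite{Shelah88}.

The upper bound for arity four rests on flow-augmentation, a technique due to Kim, Kratsch, Pilipczuk and Wahlstr\"om \cite{KKPW}. They add edges to a graph so that a minimal cut of size at most $k$ becomes a minimum cut. Their deterministic version produces $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ supergraphs. We need a number that is independent of $n$, but we need no algorithm. We derive such a version directly from the anti-isolation lemma, which has been applied to families of minimal cuts before \cite{PW18,KLMPW20}. Anand, Saranurak and Wang \cite{ASW26} use a rooted form of flow-augmentation for strong connectivity under failures.

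\paragraph{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:programs} introduce notation and dynamic programs. The lower bound is proved in Section~\ref{sec:lower}, and the matching upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$ and $[a,b)$ for $\{a,\dots,b-1\}$. All graphs are finite and directed. A walk may repeat nodes, whereas a path may not. An \emph{$s$-$t$-graph} is a structure $(V,E,s,t)$ with an edge relation $E$ and constants $s$ and $t$. The Boolean query \Reach{} asks whether it has a path from $s$ to $t$.

A \emph{network} $H$ is a directed multigraph with a source $s$ and a sink $t\ne s$. A \emph{cut} is a set of edges that meets every $s$-$t$-path. A \emph{$k$-cut} is an inclusion-minimal cut with at most $k$ edges. For a cut $X$, let $S(X)$ be the set of nodes reachable from $s$ in $H-X$, and let $T(X)$ be the set of nodes that reach $t$ in $H-X$. These sets are disjoint. We use the following facts without further mention.
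\begin{itemize}
\item On any $s$-$t$-path, the nodes before the first edge of $X$ lie in $S(X)$, and those after the last edge of $X$ lie in $T(X)$.
\item If $X$ is minimal, then each of its edges is the only edge of $X$ on some $s$-$t$-path. In particular, that edge leads from $S(X)$ to $T(X)$.
\end{itemize}
An \emph{extension} of $H$ arises by adding new edges, possibly parallel to old ones. If no new edge leaves $S(X)$, then $X$ is a cut of the extension. A $k$-cut that remains a cut also remains a $k$-cut.

\section{Dynamic Queries and Programs}\label{sec:programs}

We use the setting of \cite{ZS15}, specialized to graphs. A \emph{modification} has the form $\ins(a,b)$ or $\del(a,b)$, and it inserts or deletes the edge $(a,b)$. A \emph{state} is an $s$-$t$-graph together with interpretations of finitely many \emph{auxiliary} and \emph{built-in} symbols. Both kinds may include relation symbols and function symbols.

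\emph{Update terms} are built from variables, $s$ and $t$ by applying function symbols and the operator $\ite(\varphi,t_1,t_2)$. Here $\varphi$ is a quantifier-free formula, which may itself contain update terms. The value is that of $t_1$ if $\varphi$ holds, and that of $t_2$ otherwise.

\begin{definition}(Dynamic program)
A \emph{quantifier-free dynamic program} specifies, for each $\delta\in\{\ins,\del\}$,
\begin{itemize}
\item a quantifier-free formula $\varphi^R_\delta(x,y;\vec z)$ for every auxiliary relation symbol $R$, and
\item an update term $t^g_\delta(x,y;\vec z)$ for every auxiliary function symbol $g$.
\end{itemize}
On a modification $\delta(a,b)$, the new values of $R(\vec c)$ and $g(\vec c)$ are the values of $\varphi^R_\delta(a,b;\vec c)$ and $t^g_\delta(a,b;\vec c)$ in the old state. Built-in symbols never change. The program also has a nullary auxiliary relation symbol $Q$, the \emph{query bit}, and an initialization. The initial auxiliary data may depend on the initial graph in an arbitrary way. The built-in data may depend on its set of nodes in an arbitrary way.
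\end{definition}

A program \emph{maintains} \Reach{} if, for every initial graph and every modification sequence, $Q$ holds in the resulting state exactly if $t$ is then reachable from $s$. It does so \emph{for $\ell$ steps} if this is true for all sequences of length at most $\ell$.

\begin{definition}(Arities)
An \emph{$(r,f)$-program} is a quantifier-free dynamic program whose auxiliary relations have arity at most $r$ and whose auxiliary and built-in functions have arity at most $f$. Its built-in relations may have any arity. An \emph{$r$-ary \DynProp-program} is an $(r,0)$-program with no functions and no built-in data.
\end{definition}

The two lower bounds of \cite{ZS15} concern $(2,0)$-programs without functions and $(1,1)$-programs without built-in data. As noted there, lower bounds for unbounded sequences carry over to programs that start from the empty graph. Indeed, the state reached by inserting all edges of a graph can serve as the initial state for that graph.

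\section{A Lower Bound for Dynamic Reachability}\label{sec:lower}

We first collect two tools. The first replaces a short run of a program by a single formula. It takes the place of the substructure lemmas of \cite{GMS12,ZS15}.

\begin{lemma}[Unfolding lemma]\label{lem:unfold}
For every quantifier-free dynamic program and all $\delta_1,\dots,\delta_\ell\in\{\ins,\del\}$, there is a quantifier-free formula $\psi(x_1,y_1,\dots,x_\ell,y_\ell)$ without $\ite$ that has the following property. Starting from any state, $Q$ holds after $\delta_1(a_1,b_1)\cdots\delta_\ell(a_\ell,b_\ell)$ if and only if that state satisfies $\psi(a_1,b_1,\dots,a_\ell,b_\ell)$.
\end{lemma}
\begin{proof}
Start with the formula $Q$. For $j=\ell,\dots,1$, simultaneously replace all auxiliary symbols by their definitions for $\delta_j(x_j,y_j)$. In the same step, replace $E$ by its quantifier-free definition after that modification. It remains to remove $\ite$. An atom $\alpha$ with a subterm $\ite(\varphi,t_1,t_2)$ is equivalent to $(\varphi\wedge\alpha_1)\vee(\neg\varphi\wedge\alpha_2)$, where $\alpha_i$ has $t_i$ in place of the subterm. Every atom of this formula has fewer occurrences of $\ite$ than $\alpha$, so the process ends.
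\end{proof}

The second tool is the product form of Ramsey's theorem \cite[Section~5.1]{GRS90}.

\begin{theorem}[Product Ramsey theorem]\label{thm:ramsey}
For all $j$, $K$ and $L$ there is an $N$ with the following property. If the pairs $(U,U')$ of $j$-element subsets of $[N]$ are colored with $K$ colors, then there are $L$-element sets $A,C\subseteq[N]$ such that all pairs with $U\subseteq A$ and $U'\subseteq C$ have the same color.
\end{theorem}

We can now state the main result.

\begin{theorem}\label{thm:lower}
No $(3,1)$-program maintains \Reach{} for four steps. This holds even if all graphs that occur are acyclic.
\end{theorem}

The graphs in the proof consist of left paths, right paths, and edges from left to right. Two modifications select an interval of a left path, and two more select an interval of a right path. The program must then tell whether some edge joins the two intervals. Since functions are unary, every auxiliary atom misses one of the four endpoints. Section~\ref{sec:views} shows that such atoms cannot determine the answer. Built-in atoms can see all four endpoints, and we deal with them by counting in Section~\ref{sec:lowerproof}.

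\subsection{Colorings of Triples}\label{sec:views}

Given two colorings $\chi$ and $\xi$ of triples, the \emph{view} of a quadruple $(a,b,c,d)$ is
\[
 \bigl(\chi(a,b,c),\ \chi(a,b,d),\ \xi(a,c,d),\ \xi(b,c,d)\bigr).
\]

\begin{lemma}\label{lem:cube}
For every $K$ there is a set $\Sigma=[n_1]\times\dots\times[n_m]$ such that the following holds for all $\chi,\xi\colon\Sigma^3\to[K]$. There are $a,c,b_1,\dots,b_m,d_1,\dots,d_m\in\Sigma$ and indices $g<h$ such that
\begin{itemize}
\item $b_i$ arises from $a$, and $d_i$ from $c$, by increasing only the $i$th coordinate, and
\item $(a,b_g,c,d_h)$ and $(a,b_h,c,d_g)$ have the same view.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m=K^2+1$. The numbers $n_i$ are specified at the end of the proof. For $i=m,\dots,1$, we choose numbers $p_i<p_i'$ and $q_i<q_i'$ in $[n_i]$.

Suppose that this has been done for all indices greater than $i$. An \emph{$i$-context} fixes all coordinates of three elements of $\Sigma$, except their $i$th coordinates. Coordinates $j<i$ may have any values. Coordinates $j>i$ must have values in $\{p_j,p_j',q_j,q_j'\}$. We color a pair $(p,q)\in[n_i]^2$ by the table that lists, for every $i$-context,
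\begin{itemize}
\item the value of $\chi$ when the three $i$th coordinates are $p,p,q$, and
\item the value of $\xi$ when they are $p,q,q$.
\end{itemize}
We choose $p_i<p_i'$ and $q_i<q_i'$ so that all four pairs in $\{p_i,p_i'\}\times\{q_i,q_i'\}$ have the same table.

Let $a=(p_1,\dots,p_m)$ and $c=(q_1,\dots,q_m)$. Obtain $b_i$ from $a$ by replacing $p_i$ with $p_i'$, and obtain $d_i$ from $c$ by replacing $q_i$ with $q_i'$.

Let $i\ne j$. The triples $(a,b_j,d_i)$ and $(a,b_j,c)$ have the same $i$-context. Their $i$th coordinates are $p_i,p_i,q_i'$ and $p_i,p_i,q_i$. Likewise, $(b_i,c,d_j)$ and $(a,c,d_j)$ have the same $i$-context, with $i$th coordinates $p_i',q_i,q_i$ and $p_i,q_i,q_i$. Therefore
\[
 \chi(a,b_j,d_i)=\chi(a,b_j,c)\qquad\text{and}\qquad \xi(b_i,c,d_j)=\xi(a,c,d_j).
\]
Put $\chi_i=\chi(a,b_i,c)$ and $\xi_i=\xi(a,c,d_i)$. By these equations, the view of $(a,b_i,c,d_j)$ is $(\chi_i,\chi_i,\xi_j,\xi_j)$ whenever $i\ne j$. Since $m>K^2$, there are $g<h$ with $(\chi_g,\xi_g)=(\chi_h,\xi_h)$. These indices are as required.

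It remains to fix the sizes. There are at most $w_i=(n_1\cdots n_{i-1})^3\cdot64^{m-i}$ many $i$-contexts, and hence at most $K^{2w_i}$ tables. This bound involves only $n_1,\dots,n_{i-1}$. We can thus choose $n_1,n_2,\dots,n_m$ in this order by Theorem~\ref{thm:ramsey}, with $j=1$ and $L=2$.
\end{proof}

The next lemma turns the order of $g$ and $h$ into a statement about rectangles. It also allows a coloring $\beta$ of quadruples, provided that $\beta$ is known in advance. We call $(a,b,c,d)$ \emph{proper} if $a<b$ and $c<d$. Its \emph{rectangle} is $[a,b)\times[c,d)$.

\begin{lemma}\label{lem:rect}
For every $K$ there is an $N$ such that every coloring $\beta\colon[N]^4\to[K]$ has a set $D(\beta)\subseteq[N]^2$ with the following property. For all $\chi,\xi\colon[N]^3\to[K]$ there are two proper quadruples with the same $\beta$-color and the same view such that $D(\beta)$ meets the rectangle of the first, but not that of the second.
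\end{lemma}
\begin{proof}
Take $\Sigma$ from Lemma~\ref{lem:cube}, and take $N$ from Theorem~\ref{thm:ramsey} with $j=2$ and $L=|\Sigma|$. Given $\beta$, choose $A,C\subseteq[N]$ of size $|\Sigma|$ such that $\beta$ is constant on the proper quadruples in $A\times A\times C\times C$.

We order $\Sigma$ lexicographically in two ways. In the \emph{left order} the first coordinate is the most significant one, followed by the second, and so on. In the \emph{right order} the significance is reversed. Let $\pi\colon\Sigma\to A$ and $\kappa\colon\Sigma\to C$ be the increasing bijections for the left and the right order, respectively.

The \emph{left level} of $w\in\Sigma$ is the least coordinate in which $w$ differs from its successor in the left order. The \emph{right level} of $w$ is the greatest coordinate in which $w$ differs from its successor in the right order. The last element, which is the same in both orders, has no levels. Define
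\[
 D(\beta)=\{(\pi(w),\kappa(w')) : \text{left level of }w<\text{right level of }w'\}.
\]

Suppose that $b$ arises from $a$ by increasing coordinate $i$. All elements from $a$ to $b$ in the left order agree on the coordinates less than $i$, and coordinate $i$ changes at some step. So the least left level of an element $w$ with $\pi(w)\in[\pi(a),\pi(b))$ is $i$. Symmetrically, if $d$ arises from $c$ by increasing coordinate $j$, then the greatest right level of an element $w'$ with $\kappa(w')\in[\kappa(c),\kappa(d))$ is $j$. Hence
\begin{equation}\label{eq:levels}
 D(\beta)\text{ meets }[\pi(a),\pi(b))\times[\kappa(c),\kappa(d))\quad\Longleftrightarrow\quad i<j .
\end{equation}

Now let $\chi$ and $\xi$ be given. Apply Lemma~\ref{lem:cube} to the colorings $\chi(\pi(x),\pi(y),\kappa(z))$ and $\xi(\pi(x),\kappa(y),\kappa(z))$ of the triples $(x,y,z)\in\Sigma^3$. The quadruples
\[
 (\pi(a),\pi(b_g),\kappa(c),\kappa(d_h))\qquad\text{and}\qquad(\pi(a),\pi(b_h),\kappa(c),\kappa(d_g))
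\]
are proper and have the same view. They have the same $\beta$-color by the choice of $A$ and $C$. By \eqref{eq:levels}, $D(\beta)$ meets only the first rectangle.
\end{proof}

\subsection{Ternary Relations and Unary Functions}\label{sec:lowerproof}

\begin{proof}[Proof (of Theorem~\ref{thm:lower})]
Assume that some $(3,1)$-program maintains \Reach{} for four steps. Apply Lemma~\ref{lem:unfold} to $\ins,\del,\del,\ins$, and substitute $s$ for $x_1$ and $t$ for $y_4$. Call the resulting formula $\psi$. Its variables fall into the four groups
\[
 \{y_1\},\qquad\{x_2,y_2\},\qquad\{x_3,y_3\},\qquad\{x_4\}.
\]
Call an atom of $\psi$ \emph{built-in} if its relation symbol is built-in. Every term contains at most one variable, because all functions have arity at most one. Therefore an atom that is not built-in contains at most three variables. For each such atom we fix a group that it misses.

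Let $K=2^z$, where $z$ is the number of atoms of $\psi$. Take $N$ from Lemma~\ref{lem:rect}, and let $M$ be sufficiently large.

\medskip\noindent\emph{The graphs.}
The nodes are $s$, $t$, and $p_{i,x}$ and $q_{i,x}$ for $i\in[M]$ and $0\le x\le N$. Their number is $n=2M(N+1)+2$. For a family $\bD=(D_{ij})_{i,j\in[M]}$ of subsets of $[N]^2$, the graph $G_\bD$ has the edges
\begin{itemize}
\item $(p_{i,x-1},p_{i,x})$ and $(q_{i,x-1},q_{i,x})$ for $i\in[M]$ and $x\in[N]$, and
\item $(p_{i,x},q_{j,y})$ for $i,j\in[M]$ and $(x,y)\in D_{ij}$.
\end{itemize}
For $i,j\in[M]$ and $(a,b,c,d)\in[N]^4$, consider the modification sequence
\begin{equation}\label{eq:seq}
 \ins(s,p_{i,a}),\quad \del(p_{i,b-1},p_{i,b}),\quad \del(q_{j,c-1},q_{j,c}),\quad \ins(q_{j,d-1},t).
\end{equation}
All graphs along this sequence are acyclic. Suppose that the quadruple is proper. Afterwards, the $p$-nodes reachable from $s$ are the $p_{i,x}$ with $x\in[a,b)$. The $q$-nodes that reach $t$ are the $q_{j,y}$ with $y\in[c,d)$. So $t$ is reachable from $s$ if and only if $D_{ij}$ meets the rectangle of $(a,b,c,d)$.

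The sequence \eqref{eq:seq} assigns nodes to the variables of $\psi$. For fixed $i$ and $j$, the values of the four groups depend only on $a$, $b$, $c$ and $d$, respectively.

\medskip\noindent\emph{The built-in atoms.}
All graphs $G_\bD$ have the same nodes, and thus the same built-in data. Let $F$ be any interpretation of the auxiliary function symbols on these nodes. Together with the built-in data, $F$ determines the values of all terms and the truth of all built-in atoms. Let $\beta^F_{ij}(a,b,c,d)\in[K]$ encode the truth values of the built-in atoms under the assignment \eqref{eq:seq}. This coloring does not depend on $\bD$.

Say that $\bD$ \emph{avoids} $F$ if $D_{ij}\ne D(\beta^F_{ij})$ for all $i$ and $j$. With $J=2^{N^2}$, there are $J^{M^2}$ families $\bD$, and exactly $(J-1)^{M^2}$ of them avoid a given $F$. If the program has $u$ auxiliary function symbols, then there are at most $n^{un}$ interpretations $F$. We choose $M$ so that
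\[
 n^{un}\,(1-1/J)^{M^2}<1 .
\]
This is possible because $n^{un}=2^{O(M\log M)}$ and $J$ does not depend on $M$. Then some family $\bD$ avoids no $F$ at all.

Consider the initial state of the program for this $G_\bD$, and let $F$ be its auxiliary functions. Fix $i$ and $j$ such that $D_{ij}=D(\beta)$ for $\beta=\beta^F_{ij}$.

\medskip\noindent\emph{The other atoms.}
We evaluate the remaining atoms in this initial state, under the assignment \eqref{eq:seq}. Let $\chi(x,y,w)\in[K]$ encode the truth values of
\begin{itemize}
\item the atoms that miss the fourth group, for $(a,b,c)=(x,y,w)$, and
\item the atoms that miss the third group, for $(a,b,d)=(x,y,w)$.
\end{itemize}
In the same way, let $\xi(x,y,w)\in[K]$ encode the atoms that miss the second group, for $(a,c,d)=(x,y,w)$, and those that miss the first group, for $(b,c,d)=(x,y,w)$.

The $\beta$-color and the view of a quadruple now determine all atoms of $\psi$. They therefore determine the query bit after \eqref{eq:seq}. So the program gives the same answer for the two quadruples from Lemma~\ref{lem:rect}. But $D_{ij}=D(\beta)$ meets exactly one of their rectangles, and hence one of the answers is wrong.
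\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

In this section we show that neither arity in Theorem~\ref{thm:lower} can be raised, even if four is replaced by any larger number of steps. Most of the work goes into the following result.

\begin{theorem}\label{thm:four}
For every $\ell$, some $4$-ary \DynProp-program maintains \Reach{} for $\ell$ steps.
\end{theorem}

We first show that the small cuts of a fixed network can be recognized by looking at two edges at a time. The two further arguments of the auxiliary relations will specify the source and the sink.

\subsection{Small Cuts}

We use one known result. See \cite{PW18} for a proof, and also \cite[Lemma~20]{KLMPW20}.

\begin{lemma}[Anti-isolation lemma]\label{lem:anti}
For every $k$ there is a number $A(k)$ with the following property. Let $s,v_1,\dots,v_m$ be nodes of a directed multigraph $H$, and let $X_1,\dots,X_m$ be sets of at most $k$ edges. Suppose that $v_j$ is reachable from $s$ in $H-X_i$ if and only if $i=j$. Then $m\le A(k)$.
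\end{lemma}

By reversing all edges, the same bound holds if $v_j$ reaches a fixed node $t$ in $H-X_i$ exactly when $i=j$.

A \emph{frame} for a network $H$ is a tuple $(H';P_1,\dots,P_\lambda)$, where $H'$ is an extension of $H$ and $P_1,\dots,P_\lambda$ are $\lambda\ge1$ pairwise edge-disjoint $s$-$t$-paths of $H'$. A cut of $H$ \emph{fits} the frame if it is a cut of $H'$ and consists of exactly one edge from each $P_i$. The following is the form of flow-augmentation \cite{KKPW} that we need.

\begin{proposition}\label{prop:frames}
For every $k\ge1$ there is a number $B(k)$ with the following property. Every network with an $s$-$t$-path has a set of at most $B(k)$ frames, each with at most $k$ paths, such that every $k$-cut fits one of them.
\end{proposition}

The frames are built by two operations. The first shortens a path that crosses a cut more than once. The second adds a path.

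\begin{lemma}\label{lem:short}
Let $P$ be an $s$-$t$-path in a network $H$. There is a set of at most $4k(2A(k)+1)$ pairs $(H',P')$ with the following properties. Each $H'$ is an extension of $H$, and $P'$ is an $s$-$t$-path of $H'$ that uses only edges of $P$ and new edges. For every $k$-cut $X$ of $H$ with at least two edges on $P$, there is a pair such that $X$ is a cut of $H'$ and has fewer edges on $P'$ than on $P$.
\end{lemma}
\begin{proof}
Write $A$ for $A(k)$. Let $\cC_0$ be the set of $k$-cuts with at least two edges on $P$. The \emph{span} $I(X)$ of $X\in\cC_0$ is the interval of $P$ from the head of the first edge of $X$ to the tail of the last. It contains neither $s$ nor $t$. Its first node lies in $T(X)$ and its last node in $S(X)$. All nodes of $P$ before the span lie in $S(X)$, and all nodes after it lie in $T(X)$.

Let $\cC_{r+1}$ consist of those $X\in\cC_0$ whose span contains $2k$ pairwise disjoint spans of members of $\cC_r$. By induction, $\cC_{r+1}\subseteq\cC_r$.

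\medskip\noindent\emph{Claim: $\cC_{2A+1}=\emptyset$.}
Let $X\in\cC_{r+1}$. The edges of $X$ split $I(X)$ into at most $k-1$ subpaths. On each of them, the nodes of $T(X)$ form an initial segment. So $I(X)$ is divided into at most $2k-2$ intervals, each of which is contained in $T(X)$ or disjoint from it. Among $2k$ disjoint spans inside $I(X)$, at least one lies within a single such interval. Hence some $X'\in\cC_r$ has a span $I(X')\subseteq I(X)$ that is disjoint from $T(X)$ or from $S(X)$.

If the claim fails, this yields cuts $X_1,\dots,X_{2A+2}$ with nested spans, such that each $I(X_{i+1})$ is disjoint from $T(X_i)$ or from $S(X_i)$. One of the two alternatives holds for a set $U$ of $A+1$ indices $i$.

Suppose that it is the first alternative. Let $v_i$ be the first node of $I(X_i)$, so that $v_i\in T(X_i)$. Let $i<j$ be in $U$. Since $I(X_j)\subseteq I(X_{i+1})$, the span $I(X_j)$ is disjoint from $T(X_i)$. Thus $v_j\notin T(X_i)$ and $v_i\notin I(X_j)$. As $v_i$ is the first node of a larger interval, it lies before $I(X_j)$. Therefore $v_i\in S(X_j)$, and so $v_i\notin T(X_j)$. We have shown, for all $i,j\in U$, that $v_j$ reaches $t$ in $H-X_i$ if and only if $i=j$. This contradicts Lemma~\ref{lem:anti}.

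The second alternative is symmetric, using the last nodes of the spans and the sets $S(X_i)$. This proves the claim.

\medskip
By the claim, every member of $\cC_0$ lies in $\cD_r=\cC_r\setminus\cC_{r+1}$ for some $r\in\{0,\dots,2A\}$. We fix $r$ and construct $4k$ pairs that deal with $\cD_r$.

Choose spans $I_1,\dots,I_m$ of members of $\cD_r$ greedily from left to right. In each step, take one that ends first among those that begin after the previous one has ended. Let $z_h$ be the last node of $I_h$. Every span of a member of $\cD_r$ contains some $z_h$. None contains both $z_h$ and $z_{h+2k}$, since it would then contain $I_{h+1},\dots,I_{h+2k}$ and its cut would belong to $\cC_{r+1}$. Put $z_h=s$ for $h\le0$ and $z_h=t$ for $h>m$.

For each residue $j$ modulo $4k$ we define one pair. The network $H'$ has a new edge $(z_g,z_{g+2k})$ for every $g\equiv j\pmod{4k}$ with $z_g\ne z_{g+2k}$. The path $P'$ follows $P$, but uses each new edge in place of the section of $P$ between its ends.

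Let $X\in\cD_r$ and $z_h\in I(X)$. Then $z_g\in S(X)$ for all $g\le h-2k$, because these nodes lie before the span. Likewise, $z_g\in T(X)$ for all $g\ge h+2k$.
\begin{itemize}
\item If $z_h\in S(X)$, choose $j\equiv h-2k$. The edge $(z_{h-2k},z_h)$ and all earlier new edges end in $S(X)$. All later new edges start in $T(X)$. The path $P'$ skips the first edge of $X$ on $P$.
\item If $z_h\notin S(X)$, choose $j\equiv h$. The edge $(z_h,z_{h+2k})$ and all later new edges start outside $S(X)$. All earlier new edges end in $S(X)$. The path $P'$ skips the last edge of $X$ on $P$.
\end{itemize}
In both cases no new edge leaves $S(X)$, so $X$ is a cut of $H'$.
\end{proof}

Given edge-disjoint $s$-$t$-paths $P_1,\dots,P_\lambda$ in a network, a pair of nodes $(a,b)$ is a \emph{link} if $b$ is reachable from $a$ without using an edge of any $P_i$. In particular, $(a,a)$ is always a link.

\begin{lemma}\label{lem:add}
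Let $P_1,\dots,P_\lambda$ be edge-disjoint $s$-$t$-paths in a network $H$, where $\lambda\ge1$. There is a set of at most $\lambda^2$ pairs $(H',P)$ with the following properties. Each $H'$ is an extension of $H$, and $P$ is an $s$-$t$-path of $H'$ that is edge-disjoint from all $P_i$. Every minimal cut $X$ of $H$ with $|X|>\lambda$ and exactly one edge on each $P_i$ is a cut of some $H'$.
\end{lemma}
\begin{proof}
We define one pair for all $i,j\in[\lambda]$. Consider the links $(a,b)$ with $a$ on $P_i$ and $b$ on $P_j$. Such a link is \emph{extremal} if there is no other such link $(a',b')$ with $a'$ no later than $a$ on $P_i$ and $b'$ no earlier than $b$ on $P_j$. List the extremal links as $(a_1,b_1),\dots,(a_m,b_m)$ in the order of the $a_g$ on $P_i$. Then the $b_g$ increase along $P_j$. Since $(s,s)$ and $(t,t)$ are links, $a_1=s$ and $b_m=t$.

Obtain $H'$ by adding the edges $(b_g,a_{g+1})$ for $g<m$. Links and new edges combine to a walk from $s$ to $t$ that avoids the edges of $P_1,\dots,P_\lambda$. Let $P$ be an $s$-$t$-path contained in this walk.

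Now let $X$ be as in the statement. It has an edge $e$ that lies on none of $P_1,\dots,P_\lambda$. Take an $s$-$t$-path on which $e$ is the only edge of $X$. Within it, take the maximal subpath that contains $e$ and has no edge of $P_1,\dots,P_\lambda$. This subpath leads from a node $a\in S(X)$ on some $P_i$ to a node $b\in T(X)$ on some $P_j$. Thus $(a,b)$ is a link, with $a$ before the edge of $X$ on $P_i$ and $b$ after the edge of $X$ on $P_j$. Some extremal link $(a_h,b_h)$ for $i$ and $j$ has the same property. It follows that $a_g\in S(X)$ for all $g\le h$, and $b_g\in T(X)$ for all $g\ge h$. So every new edge ends in $S(X)$ or starts in $T(X)$, and $X$ is a cut of $H'$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:frames})]
We define the \emph{successors} of a frame $(H';P_1,\dots,P_\lambda)$. They are the frames obtained by replacing $P_\lambda$ according to Lemma~\ref{lem:short} and, if $\lambda<k$, the frames obtained by adding a path according to Lemma~\ref{lem:add}. Both lemmas are applied to $H'$, and both keep the paths edge-disjoint. Start from $(H;P_1)$, for an arbitrary $s$-$t$-path $P_1$, and take all frames that can be reached in at most $k^2$ steps. Their number is bounded by a function of $k$.

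Let $X$ be a $k$-cut of $H$. We follow successors so that $X$ remains a $k$-cut and has exactly one edge on each of $P_1,\dots,P_{\lambda-1}$. Being a cut, $X$ always has an edge on $P_\lambda$. If it has at least two, we use Lemma~\ref{lem:short}. If it has exactly one and $|X|>\lambda$, we use Lemma~\ref{lem:add}. Otherwise $X$ fits the current frame. At most $k-1$ paths are added, and each path is shortened at most $k-1$ times. So we stop after fewer than $k^2$ steps.
\end{proof}

Within a frame, cuts are described by conditions on pairs. This is the familiar structure of minimum cuts; compare \cite{PQ80}. Let $e$ be an edge of $P_i$ and $e'$ an edge of $P_j$. We call $(e,e')$ \emph{compatible} if $H'$ has no link from a node before $e$ on $P_i$ to a node after $e'$ on $P_j$.

\begin{lemma}\label{lem:pairs}
Let $(H';P_1,\dots,P_\lambda)$ be a frame, and let $e_i$ be an edge of $P_i$ for each $i$. Then $X=\{e_1,\dots,e_\lambda\}$ is a cut of $H'$ if and only if $(e_i,e_j)$ is compatible for all $i,j\in[\lambda]$.
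\end{lemma}
\begin{proof}
A link that violates compatibility, together with a prefix of $P_i$ and a suffix of $P_j$, gives a walk from $s$ to $t$ that avoids $X$.

Conversely, suppose that all pairs are compatible. Let $W$ be the set of all $b$ such that $(a,b)$ is a link for some $i$ and some node $a$ before $e_i$ on $P_i$. Then $W$ contains, for every $j$, all nodes before $e_j$ on $P_j$ and no node after it. In particular, $s\in W$ and $t\notin W$, and $e_j$ is the only edge of $P_j$ that leaves $W$. By the definition of $W$, no edge outside the paths leaves $W$. Hence $X$ is a cut.
\end{proof}

\subsection{Relations of Arity Four}

The next lemma is a converse of the unfolding lemma.

\begin{lemma}\label{lem:fold}
Let $r\ge2$. Suppose that every $s$-$t$-graph $G$ has an expansion $G^+$ by a fixed finite list of relations of arity at most $r$. Suppose further that, for each $j\le\ell$ and each $\sigma=\delta_1\cdots\delta_j\in\{\ins,\del\}^j$, there is a quantifier-free formula $\psi_\sigma(x_1,y_1,\dots,x_j,y_j)$ such that
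\[
 G^+\models\psi_\sigma(a_1,b_1,\dots,a_j,b_j)
\]
if and only if $t$ is reachable from $s$ after applying $\delta_1(a_1,b_1)\cdots\delta_j(a_j,b_j)$ to $G$. Then an $r$-ary \DynProp-program maintains \Reach{} for $\ell$ steps.
\end{lemma}
\begin{proof}
Finitely many nullary relations record the word $\sigma$ of the modifications made so far, up to length $\ell$. For every atom $\alpha$ of some $\psi_\sigma$, including equalities, the program has a relation $R_\alpha$. Its arguments are the at most $r$ variables $\vec z$ of $\alpha$. Initially, $R_\alpha$ holds of the tuples that satisfy $\alpha$ in $G^+$.

When the $j$th modification $\delta(a,b)$ occurs, the new value of $R_\alpha(\vec z)$ is the old value at the tuple obtained from $\vec z$ by substituting $a$ for $x_j$ and $b$ for $y_j$. By induction, $R_\alpha$ then gives the truth value of $\alpha$ in $G^+$ with $x_1,y_1,\dots,x_j,y_j$ fixed to the nodes that were actually modified. It no longer depends on the arguments in those positions.

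The query bit is initialized with the correct answer. It is updated by the formula $\psi_{\sigma\delta}$, with every atom $\alpha$ replaced by the new value of $R_\alpha(a,\dots,a)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:four})]
We construct the expansions and formulas required by Lemma~\ref{lem:fold}. Let $k=2\ell+2$, and let $G=(V,E,s,t)$ be the initial graph. For $Y\subseteq V$ and $u,v\in Y$, a \emph{$Y$-bypass} from $u$ to $v$ is a walk in $G$ of length at least two that has no inner node in $Y$.

For $u,v\in V$, define a network $H_{uv}$. For every $w\in V$ it has two nodes $w^-$ and $w^+$ and an edge $e_w=(w^-,w^+)$. For every $(w,x)\in E\setminus\{(u,v)\}$ it has an edge $(w^+,x^-)$. The source is $u^+$ and the sink is $v^-$. If $u,v\in Y$, then there is no $Y$-bypass from $u$ to $v$ exactly if $\{e_y:y\in Y\}$ is a cut of $H_{uv}$.

Let $Z(u,v)$ hold if $H_{uv}$ has no path from its source to its sink. For all other pairs $(u,v)$, fix a list of at most $B(k)$ frames for $H_{uv}$ by Proposition~\ref{prop:frames}. For $h\in[B(k)]$, $\lambda\in[k]$ and $i,j\in[\lambda]$, let $C_{h\lambda ij}(u,v,x,y)$ hold if
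\begin{itemize}
\item the list for $H_{uv}$ has an $h$th frame, and this frame has exactly $\lambda$ paths,
\item $e_x$ lies on its $i$th path and $e_y$ lies on its $j$th path, and
\item $(e_x,e_y)$ is compatible in this frame.
\end{itemize}
The expansion $G^+$ consists of $Z$ and these $4$-ary relations.

Let $|Y|\le k$ and $u,v\in Y$. We claim that there is no $Y$-bypass from $u$ to $v$ if and only if
\begin{equation}\label{eq:bypass}
 Z(u,v)\ \vee\ \bigvee_{h,\lambda}\ \bigvee_{y_1,\dots,y_\lambda\in Y}\ \bigwedge_{i,j\in[\lambda]} C_{h\lambda ij}(u,v,y_i,y_j).
\end{equation}
This is clear if $Z(u,v)$ holds, so suppose that it does not. If \eqref{eq:bypass} is true, then by Lemma~\ref{lem:pairs} some edges $e_{y_1},\dots,e_{y_\lambda}$ with $y_i\in Y$ form a cut of an extension of $H_{uv}$. They then form a cut of $H_{uv}$ as well. Conversely, if $\{e_y:y\in Y\}$ is a cut, then it contains a $k$-cut. That $k$-cut fits one of the frames, and Lemma~\ref{lem:pairs} gives \eqref{eq:bypass}.

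Now consider modifications $\delta_1(a_1,b_1),\dots,\delta_j(a_j,b_j)$ with $j\le\ell$, and let $Y=\{s,t,a_1,b_1,\dots,a_j,b_j\}$. Only edges between nodes of $Y$ are modified, so the $Y$-bypasses stay the same. Form a graph on $Y$ that has an edge $(u,v)$ if the modified graph has this edge or if there is a $Y$-bypass from $u$ to $v$. Then $t$ is reachable from $s$ in the modified graph if and only if it is reachable in this graph on $Y$.

For fixed $\delta_1,\dots,\delta_j$, the modified edges are defined by a quantifier-free formula in $E$ and equality. The bypasses are defined by the negation of \eqref{eq:bypass}, whose disjunctions range over the at most $k$ terms that name the elements of $Y$. Reachability on $Y$ is a finite disjunction over sequences of at most $k$ of these terms. This gives the formulas $\psi_\sigma$.
\end{proof}

\subsection{Binary Functions}

For binary functions we use the matrix inverse technique of Sankowski \cite{Sankowski04}, which van den Brand and Saranurak \cite{BS19} adapted to batches of modifications. For a fixed number of steps, its random choices can be fixed during the initialization. We include the argument for completeness.

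\begin{proposition}\label{prop:binary}
For every $\ell$, some $(0,2)$-program without built-in data maintains \Reach{} for $\ell$ steps.
\end{proposition}
\begin{proof}
The case $s=t$ can be tested directly, so let the initial graph $G$ have $n\ge2$ nodes. Choose a prime $p$ with $n/2<p\le n$, and let $\mathbb F$ be the field with $p^e$ elements, where $e=6\ell+3$. Since $n<p^2$, we have $|\mathbb F|>2n(2n^2+1)^\ell$.

For a graph $G'$ on the same nodes, let $W_{G'}$ be the matrix whose entry $(u,v)$ is a variable $z_{uv}$ if $(u,v)$ is an edge, and zero otherwise. The polynomial $\det(I-W_{G'})$ has constant term $1$. As a power series, the entry $(s,t)$ of $(I-W_{G'})^{-1}$ is the sum of the monomials of all walks from $s$ to $t$. The monomial of a path has coefficient $1$. So the entry $(s,t)$ of the adjugate of $I-W_{G'}$ is a nonzero polynomial if and only if $t$ is reachable from $s$ in $G'$.

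At most $(2n^2+1)^\ell$ graphs $G'$ arise from $G$ by at most $\ell$ modifications. Multiply all their determinants and all their nonzero adjugate entries $(s,t)$. The product is a nonzero polynomial of degree less than $|\mathbb F|$. Fix values $z_{uv}\in\mathbb F$ at which it does not vanish. For each of these graphs, the matrix $Y=(I-W_{G'})^{-1}$ then exists over $\mathbb F$, and $Y_{st}\ne0$ exactly if $t$ is reachable from $s$.

The program stores the values $z_{uv}$ and the current matrix $Y$. A modification of $(a,b)$ adds some $\gamma\in\{z_{ab},-z_{ab},0\}$ to one entry of $W_{G'}$. The case is determined by the kind of modification and by $E(a,b)$. By the Sherman--Morrison formula, the new matrix is
\[
 Y'_{uv}=Y_{uv}+\frac{\gamma\,Y_{ua}Y_{bv}}{1-\gamma\,Y_{ba}} .
\]
The denominator is the quotient of the new and the old determinant, and is therefore nonzero. The new query bit is $Y'_{st}\ne0$.

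To express this by update terms, identify $\mathbb F_p$ with $p$ of the nodes, and represent elements of $\mathbb F$ by their $e$ coordinates in a fixed basis. The matrices $z$ and $Y$ take $e$ binary functions each. The program also stores the field operations of $\mathbb F_p$ as functions of arity at most two, and the structure constants of the basis as nullary functions. Addition and multiplication in $\mathbb F$ are then given by fixed terms. So is division, by Cramer's rule for a system of $e$ linear equations over $\mathbb F_p$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:four} and Proposition~\ref{prop:binary} cover all pairs of arities.

\begin{corollary}\label{cor:all}
Let $r,f\ge0$ and $\ell\ge4$. Some $(r,f)$-program maintains \Reach{} for $\ell$ steps if and only if $r\ge4$ or $f\ge2$.
\end{corollary}

\section{Future Work}

The main question that we leave open is whether reachability is in \DynQF. Theorem~\ref{thm:lower} shows that a program for it would need an auxiliary relation of arity at least four or a function of arity at least two. For unbounded sequences we have neither a program nor a lower bound when unary functions are combined with relations of arity four, or when binary functions are allowed.

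Corollary~\ref{cor:all} restricts how a lower bound in these cases could be proved. The length of the modification sequence cannot be chosen from the arities alone. It has to depend on the program in some further way, for instance on its number of symbols, or on the size of the graph.

For an upper bound, one might try to renew the frames of Section~\ref{sec:upper} while the graph is being modified. Our construction uses reachability after deleting entire paths, and we do not know how to obtain this information by quantifier-free updates.

\end{document}
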